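\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Violation of the Clausius inequality and the area law for black holes in $f(T)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no choice of entropy makes the first law, $\delta Q=T_H\delta S$, or the second law valid for the black holes of $f(T)$ gravity. If the theory admits Minkowski space and $f$ is smooth but not linear near $T=0$, an exact asymptotically flat vacuum solution turns a Schwarzschild black hole of any mass into one of any other mass. The process can be quasi-static, with $T$ arbitrarily small. As a result, there are closed cycles with $\oint\delta Q/T_H>0$. When $f''(0)$ is nonzero, however small and of either sign, the area of the event horizon can follow any prescribed history between two stationary states. We trace the violation to a single term in an exact balance law on null surfaces. For static charged black branes we find $\delta Q=T_Hf'(T)\delta A/4$, which does not define an entropy either.
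\end{abstract}

\maketitle

\section{Introduction}

$f(T)$ gravity was introduced by Ferraro and Fiorini \cite{FF1} as a model of the early universe, and was then applied to dark energy by Bengochea and Ferraro and by Linder \cite{BFL}; see \cite{Reviews} for reviews. It is a nonlinear extension of teleparallel gravity. Let us fix our notation. The field is a tetrad $e^a$, and the metric is $g=\eta_{ab}e^ae^b$ with $\eta={\rm diag}(-1,1,1,1)$. We express the Weitzenb\"ock torsion $de^a$ through the Levi-Civita forms $\omega^a{}_b=\omega_c{}^a{}_b\,e^c$, defined by $de^a=-\omega^a{}_b\wedge e^b$. The torsion scalar is
\begin{equation}\label{T}
T=-\omega_a\omega^a-\omega_{bac}\,\omega^{acb},\qquad \omega^a=\omega_b{}^{ab}.
\end{equation}
The gravitational action is $-\frac{1}{16\pi}\int f(T)*1$. With
\begin{equation}
\phi=f'(T),\qquad U=f-Tf',\qquad \Lambda=\frac{U}{2\phi},
\end{equation}
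the field equations read
\begin{equation}\label{eom}
E^a{}_c\equiv\phi\,G^a{}_c+\tfrac12U\delta^a_c+\omega^a\partial_c\phi-\omega_c{}^{ab}\partial_b\phi-\delta^a_c\,\omega^b\partial_b\phi=8\pi\Theta^a{}_c ,
\end{equation}
where $G_{ab}$ is the Einstein tensor and $\Theta_{ab}$ is the matter stress tensor. The terms containing $\partial\phi$ form the usual superpotential term $f''S_{\nu\mu\rho}\nabla^\rho T$. They break local Lorentz invariance \cite{LSB}, which leads to extra degrees of freedom \cite{dof} and to non-unique evolution on some backgrounds \cite{Ong}.

Miao, Li and Miao \cite{MLM} found that the heat crossing a Killing horizon equals $T_H\,\delta(f'A/4)$ plus a remainder. They showed that the remainder need not vanish, using a Rindler horizon supported by a specially chosen stress tensor. They proposed to read it as an entropy production, whose positivity would constrain the theory, and argued that it is negligible for small $f''$. The entropy $f'A/4$ has been widely used since \cite{Uses}. A Noether charge entropy has been obtained for linear $f$ \cite{Hammad}, and growing and shrinking horizons have been reported in linear perturbations of Nariai space \cite{Houndjo}. To our knowledge, three questions have remained open. Does some other entropy satisfy the first law? Does the second law survive? Is the violation small when $f''$ is small?

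In this paper, we show that the answer to all three is no. We construct exact vacuum solutions which begin and end as Schwarzschild black holes of arbitrarily chosen masses. Combined with ordinary accretion, they give a closed cycle that violates the Clausius inequality, a statement that involves no choice of entropy. Violations of the generalized second law are known in other Lorentz violating theories, where they come from Hawking radiation or energy extraction by fields with different horizons \cite{Perpetuum}. Our solutions are classical, and need no matter to reduce the mass.

Throughout, the horizon is that of the metric. Many static tetrads are singular there \cite{Coley}, so we note that ours are real and smooth across the future horizon.

Sect.~II recalls the case $T=0$, where the first law holds, and defines the processes that we consider. Sect.~III contains the main results. Sect.~IV explains them by a general balance law and two examples, and Sect.~V is the conclusion. The field equations are checked in Appendix A, and the second main result is proved in Appendix B.

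\section{First law for tetrads with $T=0$}

As in \cite{Jacobson,MLM}, the heat is the flux of matter energy through the horizon $H$,
\begin{equation}\label{heat}
\delta Q=\int_H\Theta_{\mu\nu}k^\mu k^\nu\,dA\,dv ,
\end{equation}
where $v$ is advanced time on $H$ and $k=d/dv$ is the null generator. On a Killing horizon this agrees with the definition in \cite{MLM}. In vacuum it vanishes for every normalization of $k$.

Except in the last example of Sect.~IV, we assume that $f$ is smooth near $T=0$ and that
\begin{equation}
f(0)=0,\qquad f'(0)=1 .
\end{equation}
The first condition makes Minkowski space a solution, and the second fixes Newton's constant. For any tetrad with $T=0$, eq.~(\ref{eom}) is then Einstein's equation.

We use spherically symmetric tetrads of the familiar form \cite{Spherical}
\begin{equation}\label{ansatz}
e^0=\vartheta^0,\qquad e^I=n^I\vartheta^1+r\,dn^I,\qquad I=1,2,3,
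\end{equation}
where $n^I$ is the unit radial vector and $\vartheta^0,\vartheta^1$ are one-forms on the space of spheres. The Kerr-Schild tetrad
\begin{equation}\label{KS}
\vartheta^0=\Big(1-\frac Mr\Big)dv-dr,\qquad \vartheta^1=\frac Mr\,dv+dr
\end{equation}
gives the Vaidya metric with mass $M(v)$. It has $T=0$ (see \cite{KS} and Appendix A), so it solves eq.~(\ref{eom}) with the null dust $\Theta=M'(v)\,dv^2/4\pi r^2$. With $T_H=1/8\pi M$, eq.~(\ref{heat}) gives
\begin{equation}\label{GRlaw}
\delta Q=\delta M=T_H\,\delta(4\pi M^2).
\end{equation}
For constant $M$ we denote the solution (\ref{KS}) by ${\cal B}_M$. It is a stationary Schwarzschild black hole whose tetrad approaches the Cartesian one as $1/r$. All that we ask of an entropy is that it take a definite value on each ${\cal B}_M$.

By a {\it process from $M_-$ to $M_+$} we mean a solution of the form (\ref{ansatz}), in coordinates $(s,r)$, with three properties.

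(a) It is smooth on a strip $r_{\rm i}\le r\le r_{\rm o}$, $-\infty<s<\infty$, where $0<r_{\rm i}<2M_\pm<r_{\rm o}$.

(b) It equals ${\cal B}_{M_-}$ for $s\le s_-$ and ${\cal B}_{M_+}$ for $s\ge s_+$, with $v=s$. In these two regions we extend it to all $r$.

(c) The outgoing null surface $H$ that equals $r=2M_+$ at late times stays inside the strip, and tends to $r=2M_-$ as $s\to-\infty$.

The surface $H$ is the event horizon of an asymptotically flat spacetime. To see this, take future increasing null coordinates $(u,v)$ near $H$, with $u=0$ on $H$ and $u<0$ outside. A curve along which $v$ increases and $u$ decreases is spacelike. Start such a curve just inside $H$, as early as we like. Let $u$ decrease so slowly that the curve stays in the strip until $s>s_+$, and then continue it to spatial infinity in ${\cal B}_{M_+}$. This gives an asymptotically flat slice $\Sigma$, and the solution is smooth on all of its future outside $H$. Every outgoing ray from that region enters ${\cal B}_{M_+}$ at $r>2M_+$ and reaches a complete future null infinity. No future causal curve crosses $H$ outwards. Hence $H$ is the event horizon in the future of $\Sigma$.

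\section{Violation of the first and second laws of $f(T)$ gravity}

In Einstein gravity a vacuum process has $M_+=M_-$. In $f(T)$ gravity we find the following.

\medskip
\noindent(I) {\it Suppose that $f$ is not linear in any neighbourhood of $T=0$. For any $M_\pm>0$ and any strip as in {\rm(a)}, there is a vacuum process from $M_-$ to $M_+$. It can be chosen so that $T$ and the expansion of $H$ are uniformly as small as we wish, and the tetrad, with any finite number of derivatives, is as close as we wish to eq.~{\rm(\ref{KS})} with a slowly varying mass. Moreover, $T$ depends only on $s$, and the surfaces of constant $s$ are timelike wherever $T\ne0$.}

\medskip
\noindent(II) {\it Suppose that $f''(0)\neq0$. Let $\rho(s)$ be any smooth positive function equal to $2M_-$ for $s\le0$ and to $2M_+$ for $s\ge L$. On any strip with $r_{\rm i}<\rho<r_{\rm o}$ there is a vacuum process, with $T$ as small as we wish, whose event horizon is exactly $r=\rho(s)$. Here $s$ is advanced time on $H$, normalized by $g(d/ds,\ell)=1$, where $\ell$ is the radial null vector transverse to $H$ with $\ell(r)=1$.}
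\medskip

The hypothesis of (I) cannot be weakened. If $f$ is linear near $T=0$, every solution with small $T$ solves Einstein's equation.

The tool for both proofs is a family of exact solutions. Choose two functions $T(s)$ and $q(s)$, so that $\phi$ and $\Lambda$ are also functions of $s$. Let $\mu(s)$ satisfy
\begin{equation}\label{mass}
(\phi\mu)'=q\,\phi' .
\end{equation}
Define
\begin{equation}\label{FB}
F=1-\frac{2\mu}{r}-\frac{\Lambda r^2}{3},\qquad B=\frac{2q}{r}-\frac{Tr^2}{6},\qquad C=\frac{1+F-B}{2},
\end{equation}
\begin{equation}\label{VyZ}
V=\sqrt{C^2-F},\qquad y=C+V,\qquad Z=\frac{y-1}{yV}.
\end{equation}
Finally, let $N(s,r)$ be any solution of the quadrature
\begin{equation}\label{N}
\partial_rN=\partial_sZ-VZ^2\,\phi'/\phi ,
\end{equation}
and set
\begin{equation}\label{sol}
\nu=N\,ds+Z\,dr,\qquad \vartheta^0=C\nu-\frac{dr}{y},\qquad \vartheta^1=V\nu+\frac{dr}{y}.
\end{equation}
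We show in Appendix A that, wherever $\phi$, $C^2-F$, $y$ and $N$ are positive, eqs.~(\ref{ansatz}) and (\ref{sol}) give a smooth nondegenerate vacuum solution whose torsion scalar is $T(s)$. Its metric is
\begin{equation}\label{metric}
g=-F\nu^2+2\nu\,dr+r^2d\Omega^2 ,
\end{equation}
and $ds$ is spacelike where $B>0$. For $q=T=0$ we have $V=\mu/r$, $y=1$ and $Z=0$, and the choice $N=1$ gives ${\cal B}_\mu$. The function $q$ controls a radial boost of the tetrad, which is absent from the ansatz behind the Birkhoff theorem of \cite{Meng}.

Let us now prove (I). Fix a small $\delta>0$. Since $f$ is not linear near $T=0$, there is a $\tau$ with
\begin{equation}
f'(\tau)\neq1,\qquad |\tau|\,r_{\rm o}^3<\delta .
\end{equation}
For $q_1,q_2\in[\delta,2\delta]$, call a {\it pulse} the following closed path in the $(T,q)$ plane:
\begin{equation}\label{pulse}
(0,0)\to(0,q_1)\to(\tau,q_1)\to(\tau,q_2)\to(0,q_2)\to(0,0).
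\end{equation}
Each of the five segments takes a unit interval of $s$. It is traversed with one fixed smooth monotonic step function, which is constant near the ends of the interval. At both ends of the pulse $\phi=1$, so eq.~(\ref{mass}) gives
\begin{equation}\label{jump}
\Delta\mu=\oint q\,d\phi=(q_1-q_2)\,[f'(\tau)-1].
\end{equation}
The difference $q_1-q_2$ can be any number in $[-\delta,\delta]$. For a large enough integer $n$ we can therefore arrange that $n\Delta\mu=M_+-M_-$ exactly. We put $n$ pulses on $0\le s\le5n$, set $T=q=0$ elsewhere, and impose $\mu(0)=M_-$ and $N(s,r_{\rm i})=1$. Property (b) then holds.

We next check regularity. In the following estimates the constants depend on $f$, $M_\pm$, the strip and the number of derivatives, but not on $n$. By eqs.~(\ref{mass}) and (\ref{jump}), $\mu$ stays within $O(\tau)$ of the interval between $M_-$ and $M_+$. The functions $\phi-1$, $\Lambda$ and $\mu'=(q-\mu)\phi'/\phi$ are $O(\tau)$, together with their derivatives. The quantities (\ref{VyZ}) are smooth functions of $(r,\mu,q,T)$ near the compact set on which $q=T=0$. Hence
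\begin{equation}
V=\frac\mu r+O(\delta),\qquad y=1+O(\delta),\qquad Z=O(\delta),\qquad N=1+O(\delta),
\end{equation}
again with derivatives. For small $\delta$ the solution is smooth on the whole strip, and it differs by $O(\delta)$ from eq.~(\ref{KS}) with mass $\mu(s)$. Where $T\neq0$ we have $q\ge\delta$, so $B\ge2\delta/r-|\tau|r^2/6>0$, and the surfaces of constant $s$ are timelike.

It remains to locate the horizon. Outgoing radial rays obey $F\nu=2dr$, that is,
\begin{equation}\label{ray}
\frac{dr}{ds}=\frac{FN}{2-FZ}.
\end{equation}
For small $\delta$, $F$ is negative at $r_{\rm i}$ and positive at $r_{\rm o}$. The ray which ends on $r=2M_+$ therefore cannot leave the strip when it is followed to the past. Along it,
\begin{equation}
\frac{dF}{ds}=\partial_sF+\frac{N\,\partial_rF}{2-FZ}\,F .
\end{equation}
The coefficient of $F$ is bounded below by a positive constant, while $\partial_sF=O(\tau)$. Integrating backwards from $F=0$, we get $F=O(\tau)$ on all of $H$, so the expansion is $O(\tau)$. For $s<0$ we have $\partial_sF=0$, so $F\to0$ and $r\to2M_-$ as $s\to-\infty$. This gives (c) and completes the proof of (I). The proof of (II) is given in Appendix B.

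Now we draw the consequences. Take $M_1<M_2$. First feed ${\cal B}_{M_1}$ with null dust of positive density, using eq.~(\ref{KS}) with $M(v)$ increasing to $M_2$. Then apply (I) to go from $M_2$ back to $M_1$. The two stages join smoothly, because they meet in ${\cal B}_{M_2}$, and the argument after eq.~(\ref{ray}) applies to their union. We obtain a closed cycle from ${\cal B}_{M_1}$ to itself. No heat flows in the second stage, so eq.~(\ref{GRlaw}) gives
\begin{equation}\label{cycle}
\oint\frac{\delta Q}{T_H}=4\pi\,(M_2^2-M_1^2)>0 .
\end{equation}
Both stages can be as slow as we like. Since $\delta Q\ge0$ throughout, the integral stays positive if $T_H$ is replaced by any other positive temperature.

If an entropy satisfied $\delta S=\delta Q/T_H$, or merely $\delta S\ge\delta Q/T_H$, the left side of eq.~(\ref{cycle}) could not be positive. Thus no entropy satisfies either law. Hawking's area law \cite{Hawking} fails as well, since the second stage reduces the area of an event horizon in vacuum by an arbitrary factor.

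We can also test the two proposals of \cite{MLM}. For $S=f'A/4$, the total entropy production in a vacuum process is $4\pi(M_+^2-M_-^2)$. This can be negative for every $f$ covered by (I), so no condition on $f$, such as the sign of $f''(0)$, makes it positive. Nor is it small when $f''$ is small. A small $f''$ reduces the effect (\ref{jump}) of one pulse, but the total is independent of $f$. By (II), even the duration of the change in area need not grow as $f''(0)\to0$.

\section{Reason for the violation}

In this section, we isolate the term responsible for these results and study it in two examples. The starting point is the null focusing equation (see \cite{Focusing} for earlier versions in teleparallel theories), and no symmetry is assumed.

Let $k$ generate a null surface $H$, with $k^\nu\nabla_\nu k^\mu=\kappa k^\mu$, expansion $\theta$ and shear $\sigma$. A dot denotes $k^\mu\partial_\mu$. Complete $k$ to a null basis $(k,l,m_A)$, where $k\cdot l=-1$ and the two unit vectors $m_A$ are tangent to $H$. In terms of the tetrad components $k^a$, define
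\begin{equation}
\hat\theta=m_{Aa}\,m_A^\mu\partial_\mu k^a,\qquad \hat a_A=m_{Aa}\,\dot k^a ,
\end{equation}
with a sum over repeated $A$. These measure how the direction of $k$ turns relative to the tetrad. We claim that
\begin{equation}\label{balance}
8\pi\Theta_{\mu\nu}k^\mu k^\nu=\kappa\phi\theta-(\phi\theta)^{\textstyle\cdot}-\phi\big(\tfrac12\theta^2+\sigma^2\big)+W,
\qquad W=\hat\theta\,\dot\phi-\hat a_A\,m_A^\mu\partial_\mu\phi .
\end{equation}

To prove it, put $\Delta_c{}^b=\omega_c{}^b{}_ak^a=\nabla_ck^b-\partial_ck^b$, so that $\Delta_c{}^bk_b=0$. Contracting eq.~(\ref{eom}) twice with $k$ gives
\begin{equation}
8\pi\Theta_{\mu\nu}k^\mu k^\nu=\phi R_{\mu\nu}k^\mu k^\nu-\dot\phi\,\Delta_b{}^b+k^c\Delta_c{}^b\partial_b\phi .
\end{equation}
Expanding in the null basis, and writing $X=k^c\Delta_c{}^bl_b$, we have
\begin{equation}
\Delta_b{}^b=-X+\theta-\hat\theta,\qquad k^c\Delta_c{}^b=-Xk^b-\hat a_Am_A^b .
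\end{equation}
The terms in $X$ cancel. The Raychaudhuri equation, $R_{\mu\nu}k^\mu k^\nu=\kappa\theta-\dot\theta-\frac12\theta^2-\sigma^2$, then yields eq.~(\ref{balance}).

On a Killing horizon only $W$ survives, and the remainder of \cite{MLM} is $\frac1{8\pi}\int(W-\kappa\dot\phi)\,dA\,dv$. Unlike the dissipative terms $\theta^2$ and $\sigma^2$, the term $W$ is linear in the change of $\phi$. It has no fixed sign, and its integral need not vanish in a slow process.

The first example is the spherical horizon. With $\nu(k)=1$, eq.~(\ref{sol}) gives $k^a=\frac y2(1,n^I)$. Hence $\hat a_A=0$ and $\hat\theta=y/r$. Integrating eq.~(\ref{balance}) between two nearby stationary states, we get to first order
\begin{equation}\label{first}
\delta Q=\frac{\kappa}{8\pi}\,\phi\,\delta A+\frac{\hat\theta A}{8\pi}\,\delta\phi .
\end{equation}
This equals $T_H\delta(\phi A/4)$ for all $\delta\phi$ only if $\hat\theta=\kappa$. But on a horizon with $T=0$ and $q<\mu$ we have $\kappa=1/4\mu$ and $\hat\theta=(\mu-q)/2\mu^2$. Changing $q$ at constant $T$ leaves the geometry untouched: it is one of the remnant Lorentz transformations of \cite{Remnant}. So the coefficient of $\delta\phi$ can be adjusted at no cost.

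With these values, eq.~(\ref{first}) becomes $\delta Q=\delta(\phi\mu)-q\,\delta\phi$, and eq.~(\ref{mass}) is recognized as the adiabatic condition. The one-form $\varpi=d(\phi\mu)-q\,d\phi$ has $\varpi\wedge d\varpi\neq0$, so it has no integrating factor. This is the situation that Carath\'eodory's form of the second law excludes \cite{Caratheodory}, in which all nearby states are adiabatically accessible. One could instead count $-W/8\pi$ as heat carried by the extra mode. That heat would take either sign in vacuum, and the area law would still fail.

The second example is a flat horizon, with tetrad $(\vartheta^0,\vartheta^1,r\,dx^2,r\,dx^3)$. Now $k^a\propto(1,1,0,0)$, so $W=0$ and the last term of eq.~(\ref{first}) is absent. It turns out that an entropy still fails to exist, even among static solutions.

Suppose that the theory has an anti-de Sitter vacuum: $f$ is smooth near some $T_0<0$, at which $2Tf'=f$, $\phi_0\equiv f'(T_0)>0$ and $f'+2Tf''\neq0$. Add a Maxwell field of charge $P$, with $P^2/r_h^4$ small. The static solutions with horizon radius $r_h$ are
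\begin{equation}\label{brane}
\vartheta^0=\phi\sqrt F\,dt,\qquad \vartheta^1=\frac{dr}{\sqrt F},\qquad
2Tf'-f=\frac{2P^2}{r^4},\qquad r\phi^2F=-\frac12\int_{r_h}^rT\phi^2r^2dr ,
\end{equation}
where $T(r)$ is the root near $T_0$. They are known for quadratic $f$ \cite{Branes}, and we verify them for general $f$ in Appendix A. Let the $x$-plane have coordinate area $4\pi$, so that $A=4\pi r_h^2$. The surface gravity and the electric potential are
\begin{equation}
\kappa=-\tfrac14\,r_h\,(T\phi)\big|_{r_h},\qquad \Phi=\int_{r_h}^\infty\frac{\phi P}{r^2}\,dr .
\end{equation}
Since $T-T_0=O(r^{-4})$, we read off the mass as in Einstein gravity, from $-g_{tt}=-T_0\phi_0^2r^2/6-2m/r+O(r^{-2})$:
\begin{equation}
m=\frac14\int_{r_h}^\infty\big(T\phi^2-T_0\phi_0^2\big)r^2dr-\frac1{12}T_0\phi_0^2r_h^3 .
\end{equation}
Direct differentiation gives $\partial m/\partial r_h=\kappa\,\phi(r_h)\,r_h$. Eq.~(\ref{brane}) implies $(f'+2Tf'')\,\partial_PT=4P/r^4$, and hence $\partial m/\partial P=\Phi$. With $T_H=\kappa/2\pi$ we obtain, exactly,
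\begin{equation}\label{branelaw}
\frac{dm-\Phi\,dP}{T_H}=\frac14\,\phi(r_h)\,dA .
\end{equation}
The exterior derivative of the right side is $\frac14(f''\partial_PT)|_{r_h}\,dP\wedge dA$. It is nonzero whenever $P\neq0$ and $f''\neq0$ on the horizon. Therefore no function $S$ obeys $dm=T_HdS+\Phi\,dP$ on this family. One can keep $S=A/4$ only by replacing the Hawking temperature with $f'T_H$. A similar obstruction and a similar modified temperature are known in Horndeski gravity \cite{Horndeski}.

\section{Conclusion}

We have shown that the violation of the first law found in \cite{MLM} cannot be removed by changing the entropy, and cannot be explained as positive entropy production. For every smooth $f$ with a Minkowski vacuum that is not linear near $T=0$, a black hole can change its mass by any amount in vacuum, and there are quasi-static cycles that violate the Clausius inequality. For $f''(0)\neq0$, the vacuum equations allow every history of the horizon area between two stationary states. The cause is the term $W$ in eq.~(\ref{balance}), whose coefficient depends on the local Lorentz frame. For static charged branes this term vanishes, but the exact law (\ref{branelaw}) is still not integrable.

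These are existence results. The spherical solutions cover the exterior of the black hole to the future of an asymptotically flat slice, and we make no claim about a complete past null infinity. We have not studied their stability, or whether matter can excite the pulses. A thermodynamics of nonlinear $f(T)$ gravity must exclude these solutions by some principle beyond the field equations. By (I), it is not enough to require weak torsion scalar, slow evolution, or subluminal motion of the pulses.

\section*{Appendix A}

We derive eq.~(\ref{eom}) and verify the solutions used in the text.

With $\Sigma_{ab}=*(e_a\wedge e_b)$, eq.~(\ref{T}) is equivalent to
\begin{equation}
T*1=\omega^a{}_c\wedge\omega^{cb}\wedge\Sigma_{ab}=d(\omega^{ab}\wedge\Sigma_{ab})-R^{ab}\wedge\Sigma_{ab}.
\end{equation}
Thus $\delta(T*1)=d(\omega^{ab}\wedge\delta\Sigma_{ab})-R^{ab}\wedge\delta\Sigma_{ab}$. For $\delta e^c=\varepsilon^c{}_ae^a$ we get
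\begin{equation}
-\delta\!\int f*1=\int\big[(\phi R^{ab}+d\phi\wedge\omega^{ab})\wedge\delta\Sigma_{ab}-U\,\delta{*1}\big]=-2\int\varepsilon^c{}_aE^a{}_c*1 .
\end{equation}
A diffeomorphism has $\varepsilon^c{}_a=\nabla_a\zeta^c-\zeta^d\omega_d{}^c{}_a$, which gives the identity
\begin{equation}\label{Bianchi}
\nabla_aE^a{}_d+\omega_d{}^c{}_aE^a{}_c=0 .
\end{equation}

We treat spherical ($K=1$) and flat ($K=0$) symmetry together. Let $i,j\in\{0,1\}$, let $h$ be the metric with dyad $\vartheta^i$, and let $\Omega$ be its connection form. Put
\begin{equation}
F=dr\cdot dr,\qquad w=dr-K\vartheta^1,\qquad \psi=\ln\phi .
\end{equation}
The coefficients $\omega_c{}^a{}_b$ are the difference of the Levi-Civita and Weitzenb\"ock connections. They form a tensor, which we evaluate in the frame $(\vartheta^0,\vartheta^1,\vartheta^A)$ adapted to the symmetry. Its nonzero parts are $\omega^0{}_1=\Omega$ and $\omega^A{}_i=w_i\vartheta^A/r$. Write $\omega_j{}^{ik}=\delta_j^k\alpha^i-\delta_j^i\alpha^k$. Then $\omega^i=\alpha^i-2w^i/r$ and $\omega_{bac}\omega^{acb}=-\alpha^2-2w^2/r^2$, so
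\begin{equation}\label{Tred}
T=\frac{4\,\alpha\cdot w}{r}-\frac{2w^2}{r^2},\qquad w\wedge\Omega=(\alpha\cdot w)\,\vartheta^0\wedge\vartheta^1 .
\end{equation}
For eq.~(\ref{KS}), $w=-(M/r)dv$ is null. Also $d(\vartheta^0+\vartheta^1)=0$, which implies $\Omega\propto dv$. Hence $T=0$.

The vector $\alpha$ cancels in the $ij$ components of eq.~(\ref{eom}). We use
\begin{equation}
G_{ij}-h_{ij}G^k{}_k=-\frac2r\nabla_i\nabla_jr+\frac{K-F}{r^2}\,h_{ij},
\end{equation}
and allow a Maxwell field with $8\pi\Theta_{ij}=-P^2h_{ij}/r^4$. These components then become
\begin{equation}\label{Hij}
{\cal H}_{ij}\equiv\nabla_i\nabla_jr+w_i\partial_j\psi-\gamma h_{ij}=0,\qquad
\gamma=\frac{K-F}{2r}-\frac{\Lambda r}{2}-\frac{P^2}{2\phi r^3}.
\end{equation}
The mixed components vanish by symmetry, and the rest have the form $E^A{}_B-8\pi\Theta^A{}_B=p\,\delta^A_B$. If eq.~(\ref{Hij}) holds, then eq.~(\ref{Bianchi}) and the conservation of $\Theta$ give $p\,dr=0$. So it suffices to check eqs.~(\ref{Tred}) and (\ref{Hij}).

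Write $h=-F\nu^2+2\nu\,dr$, so that $\nu\cdot\nu=0$ and $\nu\cdot dr=1$. The null vector $\ell$ dual to $\nu$ satisfies $\ell(r)=1$ and $\nabla_\ell\ell=\beta\ell$ for some $\beta$. It follows that $\ell^i\ell^j\nabla_i\nabla_jr=-\beta$ and $i_\ell\,d\nu=\beta\nu$. Since $\nabla r$ and $\ell$ form a basis, ${\cal H}$ vanishes if it is symmetric, ${\cal H}(\nabla r,\cdot)=0$ and ${\cal H}(\ell,\ell)=0$. These three conditions are
\begin{equation}\label{three}
d\psi\wedge w=0,\qquad \tfrac12dF+(w\cdot dr)\,d\psi=\gamma\,dr,\qquad d\nu=(w\cdot\nu)\,d\psi\wedge\nu .
\end{equation}

Consider eq.~(\ref{sol}), with $K=1$ and $P=0$. From $F/y=C-V$ we obtain the metric (\ref{metric}), together with
\begin{equation}
\vartheta^0\wedge\vartheta^1=N\,ds\wedge dr,\qquad dr=-V\vartheta^0+C\vartheta^1,\qquad w=-VN\,ds,
\end{equation}
\begin{equation}
w^2=B,\qquad w\cdot dr=\tfrac12(F-1+B),\qquad w\cdot\nu=1-\frac1y=VZ .
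\end{equation}
The first condition in (\ref{three}) holds because $w\propto ds$, and the third is eq.~(\ref{N}). The $dr$ component of the second is $\frac12\partial_rF=\gamma$, which holds by eq.~(\ref{FB}). Its $ds$ component, multiplied by $2\phi$, is
\begin{equation}
\partial_s[\phi(F-1)]+B\phi'=-\frac2r\big[(\phi\mu)'-q\phi'\big]-\frac{r^2}{6}\big[U'+T\phi'\big]=0 .
\end{equation}
The first bracket vanishes by eq.~(\ref{mass}), and the second by the definition of $U$. Thus ${\cal H}=0$, with $\phi$ and $\Lambda$ computed from the prescribed function $T(s)$.

We must still show that this function is the torsion scalar. The equation ${\cal H}_{1j}=0$ reads $dC+V\Omega+w_1d\psi=\gamma\vartheta^1$. Take its wedge product with $w$, and use $w\wedge dr=w\wedge\vartheta^1=-V\vartheta^0\wedge\vartheta^1$. This gives $\alpha\cdot w=\partial_rC-\gamma=-\frac12\partial_rB$. By eq.~(\ref{Tred}) the torsion scalar is $-2r^{-2}\partial_r(rB)=T(s)$, as required.

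Finally consider eq.~(\ref{brane}), with $K=0$, $w=dr$ and $\nu=\phi\,dt+dr/F$. The first and third conditions in (\ref{three}) are immediate. From $\Omega=\phi^{-1}\partial_r(\phi\sqrt F)\,\vartheta^0$ and eq.~(\ref{Tred}), the torsion scalar is $-2(r\phi)^{-2}\partial_r(r\phi^2F)=T(r)$. The second condition then reduces to $T\phi-U=2P^2/r^4$, which is the algebraic equation in (\ref{brane}). A radial boost depending only on $r$ changes $\Omega$ by a multiple of $dr$, so it affects neither eq.~(\ref{Tred}) nor eq.~(\ref{Hij}). Boosting until $\vartheta^0+\vartheta^1=\nu$ makes the tetrad smooth across the future horizon.

\section*{Appendix B}

We prove (II). We prescribe the horizon first and build the spacetime around it, in the spirit of characteristic gluing \cite{KU}. If $\rho$ is constant we take ${\cal B}_{M_-}$, so assume that it is not.

Let $M(s)=\frac12\rho\,(1-2\rho')$ be the Vaidya mass function for which $r=\rho(s)$ is an outgoing null surface. With $\Gamma=\exp(-\int_0^sM\rho^{-2}ds)$, differentiation of $\rho'=\frac12-M/\rho$ gives $(\Gamma\rho')'=-\Gamma M'/\rho$. Since $\rho'$ vanishes at both ends,
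\begin{equation}\label{weight}
\int_0^Lb_0M'\,ds=0,\qquad b_0=\Gamma/\rho>0 .
\end{equation}
Moreover $M'\not\equiv0$, for otherwise $\rho'\equiv0$. Extend $b_0$ from $[0,L]$ to a smooth positive function which is constant on each side of $[-1,L+1]$.

Since $f''(0)\neq0$, both $T$ and $\Lambda$ are smooth functions of $\psi=\ln\phi$ near $\psi=0$, and they vanish there. For small parameters $\epsilon>0$ and $\lambda$, set
\begin{equation}
b=b_0+\lambda M',\qquad \mu=M-\frac{\Lambda\rho^3}{6},\qquad q=\mu-\frac1{\epsilon b}.
\end{equation}
This choice of $\mu$ ensures $F(s,\rho(s))=2\rho'$. Eq.~(\ref{mass}) becomes $\psi'=-\epsilon b\mu'$, that is,
\begin{equation}\label{ode}
\Big(1-\frac{\epsilon b\rho^3}{6}\frac{d\Lambda}{d\psi}\Big)\psi'=-\epsilon b\Big(M'-\frac12\Lambda\rho^2\rho'\Big),\qquad\psi(0)=0 .
\end{equation}
The function $\Psi=\psi/\epsilon$ depends smoothly on $(s,\epsilon,\lambda)$, also at $\epsilon=0$, where $\Psi'=-bM'$. By eq.~(\ref{weight}),
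\begin{equation}
\Psi(L)\big|_{\epsilon=0}=-\lambda\int_0^LM'^2\,ds .
\end{equation}
The implicit function theorem gives $\lambda=O(\epsilon)$ such that $\psi(L)=0$, and then $b>0$. The right side of eq.~(\ref{ode}) vanishes outside $[0,L]$. Thus $T=O(\epsilon)$ everywhere, while $T=0$ and $\mu=M_\pm$ for $s\ge L$ and $s\le0$ respectively.

On the compact rectangle $-1\le s\le L+1$, $r_{\rm i}\le r\le r_{\rm o}$, eqs.~(\ref{FB}) and (\ref{VyZ}) give
\begin{equation}
\epsilon bC=\frac1r+O(\epsilon),\qquad \epsilon bV=\frac1r+O(\epsilon),\qquad \epsilon by=\frac2r+O(\epsilon),\qquad Z=O(\epsilon),
\end{equation}
together with derivatives. Solve eq.~(\ref{N}) with $N=1-Z\rho'$ on $r=\rho(s)$. Then $N=1+O(\epsilon)$, so the solution is regular on the rectangle for small $\epsilon$. On the curve $r=\rho(s)$ we have $\nu=ds$, which is the required normalization. We also have $F\nu=2\rho'ds=2dr$ there, so the curve is an outgoing null ray.

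It remains to return the tetrad to the form (\ref{KS}) at both ends. For $s\le-1$ and $s\ge L+1$ we keep $T=0$ and $\mu$ constant, so that eq.~(\ref{mass}) holds for any $q(s)$. We let $q$ move between its large negative value and zero. For all $q\le0$,
\begin{equation}
V^2=\frac{(\mu+q)^2}{r^2}-\frac{2q}{r}>0,\qquad y=1-\frac{\mu+q}{r}+V\ge1 .
\end{equation}
In these regions $N=1+q'\int_{2\mu}^r\partial_qZ\,dr$. The integral is bounded on the compact range of $(q,r)$ involved, so $N>0$ if $q$ varies slowly enough. The surface $r=2\mu$ remains null, with $\nu=ds$ on it. Once $q=0$, the solution is ${\cal B}_{M_\pm}$. Properties (a), (b) and (c) hold, and (II) follows.

We note that, as $\epsilon\to0$, the metrics on the rectangle converge smoothly to the Vaidya metric with mass $M(s)$. By eq.~(\ref{weight}), its energy flux is negative somewhere.

\end{document}
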